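\documentclass[11pt,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theointro}{Theorem}
\renewcommand{\thetheointro}{\Alph{theointro}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textit{(\roman*)}}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\Sc}{\mathbb S}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}

\title[Positive currents for arbitrary fans]{Positive currents in complex and tropical toric geometry for arbitrary fans}
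\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burgos Gil, Gubler, Jell and K\"unnemann identified the closed positive Lagerberg currents on the tropicalization of a smooth toric variety with the closed positive complex currents that are invariant under the compact torus and under an antilinear involution. We extend this correspondence to arbitrary fans and to all torus-invariant weakly positive currents whose $dd^c$ has a sign, and we show that it is a homeomorphism. We also determine the bidegrees in which every closed Lagerberg current that is weakly positive in the real sense comes from a complex current.
\end{abstract}

\keywords{Toric varieties, tropicalization, positive currents, Lagerberg forms}
\subjclass{Primary 32U40; Secondary 14M25, 14T20, 32C30}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $N$ be a lattice of rank $n$. A fan $\Sigma$ in $N_\R$ determines a complex toric variety $X_\Sigma$, which we regard as a complex analytic space. Let $\T$ be its dense torus and $\Sc\subset\T$ the maximal compact subgroup. The quotient $N_\Sigma=X_\Sigma/\Sc$ is the tropicalization of $X_\Sigma$. The quotient map $\trop$ is proper and sends the orbit $O(\sigma)$ attached to a cone $\sigma$ onto a real vector space $N(\sigma)$. These vector spaces are the strata of $N_\Sigma$. Throughout, $U$ is an open subset of $N_\Sigma$ and $V=\trop^{-1}(U)$.

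Lagerberg \cite{Lag} introduced a calculus of bigraded forms and currents on real vector spaces, with two differentials $d'$ and $d''$. Jell, Shaw and Smacka \cite{JSS} carried it over to $N_\Sigma$ by requiring that, near a point of a stratum, a form is pulled back from that stratum. Such forms pull back to $\Sc$-invariant forms on $V$, and $d'd''$ becomes $dd^c$. Dually, complex currents have a direct image $\trop_*$. Because of the condition at the boundary, $\trop_*$ is in general neither injective nor surjective on invariant currents.

Burgos Gil, Gubler, Jell and K\"unnemann proved the following \cite[Theorem 7.1.5]{BGJK1}. If $\Sigma$ is smooth, then $\trop_*$ is a bijection from the closed positive currents on $V$ that are invariant under $\Sc$ and under a certain antilinear involution $F$ onto the closed positive Lagerberg currents on $U$. Here \emph{positive} is the notion lying between strong and weak positivity. Their theorem applies in particular to the complex tropical currents of Babaee and Huh \cite{BH}. In the sequel \cite{BGJK2} they obtain a correspondence for plurisubharmonic functions, which reaches singular fans through toric resolution. Products with a closed positive current are constructed there for smooth fans only. To our knowledge, \cite[Theorem 7.1.5]{BGJK1} is still the most general result for currents of arbitrary bidegree.

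In this paper we remove the smoothness of $\Sigma$ and the invariance under $F$. We also replace positivity by weak positivity, and closedness by a sign condition on $dd^c$. For this we allow Lagerberg forms and currents to have complex coefficients. A Lagerberg current of bidimension $(q,q)$ is called \emph{$\C$-weakly positive} if it is non-negative on the test forms which lie at every point in the cone generated by the products
\begin{equation}\label{eq:elementary}
d'a_1\wedge d''\bar a_1\wedge\dots\wedge d'a_q\wedge d''\bar a_q,
\end{equation}
where the $a_j$ are complex valued linear functions on the stratum. There are similar notions of $\C$-positive and $\C$-strongly positive currents. The positive currents of \cite{BGJK1} are the real $\C$-positive ones. We write $D_{r,s}$ for currents of bidimension $(r,s)$. Our main result is the following.

\begin{theointro}\label{thmA}
Let $\Sigma$ be any fan and let $\varepsilon\in\{1,-1\}$. Then $\trop_*$ is a linear isomorphism, and a homeomorphism for the weak topologies, between the following cones:
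\begin{enumerate}
\item the $\Sc$-invariant currents $S\in D_{q,q}(V)$ such that $S$ and $\varepsilon\,dd^cS$ are weakly positive;
\item the Lagerberg currents $T\in D_{q,q}(U)$ such that $T$ and $\varepsilon\,d'd''T$ are $\C$-weakly positive.
\end{enumerate}
A current $S$ in the first cone is closed (resp.\ $dd^c$-closed, positive, strongly positive, $F$-invariant) if and only if $\trop_*S$ is closed (resp.\ $d'd''$-closed, $\C$-positive, $\C$-strongly positive, real).
\end{theointro}

In particular, \cite[Theorem 7.1.5]{BGJK1} holds for every fan. This cannot be obtained by pulling currents back to a toric resolution. Example \ref{ex:resolution} gives a closed positive current on a singular $N_\Sigma$ which has no positive lift to any smooth subdivision.

Theorem \ref{thmA} follows from a statement about vector spaces of currents. It uses the notion of \emph{$\C$-finite local mass} from \cite{BGJK1}, an integrability condition with exponential weights which we extend to all fans in Definition \ref{def:mass}. On the complex side, $d'$ and $d''$ stand for suitable multiples of $\partial$ and $\bar\partial$.

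\begin{theointro}\label{thmB}
Let $\Sigma$ be any fan and let $\delta$ be one of the operators $d'$, $d''$, $d'd''$.
\begin{enumerate}
\item The map $\trop_*$ is an isomorphism from the space of $\Sc$-invariant $S\in D_{r,s}(V)$ such that $S$ and $\delta S$ have order zero onto the space of $T\in D_{r,s}(U)$ such that $T$ and $\delta T$ have $\C$-finite local mass.
\item If $T\in D_{q,q}(U)$ is $\C$-weakly positive and $\delta T$ has $\C$-finite local mass, then $T$ has $\C$-finite local mass.
\end{enumerate}
\end{theointro}

Thus a $\C$-weakly positive current $T$ is the image of an invariant weakly positive current $S$ with $\delta S$ of order zero exactly when $\delta T$ has $\C$-finite local mass. Neither the positivity of $T$ nor the condition on $\delta T$ can be omitted in (ii), by \cite[Examples 5.1.11 and 5.1.12]{BGJK1}.

Lagerberg's own notion of \emph{weak positivity}, which is the one used in \cite{BGJK1}, concerns real symmetric currents and tests only against the products \eqref{eq:elementary} with real $a_j$. Such currents need not have measure coefficients \cite[Example 5.2.8]{BGJK1}, and the correspondence theorem of \cite{BGJK1} does not cover them. We determine when the closed ones can be lifted. Let $\Pi$ be the canonical projection onto the span of these real products (see \S\ref{sec:sl2}).

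\begin{theointro}\label{thmC}
Let $\Sigma$ be any fan and let $U\neq\emptyset$. Let $\mathcal W^p$ be the cone of closed weakly positive real Lagerberg currents of bidegree $(p,p)$ on $U$.
\begin{enumerate}
\item For $T\in\mathcal W^p$, the current $T\circ\Pi$ is the direct image of a unique closed $\Sc$-invariant current of order zero.
\item If $p\le2$ or $p\ge n-1$, then the same holds for $T$ itself.
\item If $3\le p\le n-2$, then some $T\in\mathcal W^p$ is not the direct image of a current of order zero. If moreover $U\not\subset N_\R$, then some $T\in\mathcal W^p$ is not the direct image of any complex current.
\end{enumerate}
\end{theointro}

We comment on the proofs. The idea of splitting a current along the strata and lifting each piece is taken from \cite[Section 6]{BGJK1}. What we add is a way to control differentials of the lift at singular points. An invariant current is determined by its values on invariant monomial forms. Each such form has a weight $m$, and truncating it in the single direction $m$ produces Lagerberg forms whose differentials stay bounded. Combined with a support theorem of the type proved by Federer for normal currents and by Bassanelli \cite{Bas} for $dd^c$, this gives Theorem \ref{thmB}(i). Part (ii) is a Chern--Levine--Nirenberg estimate (compare \cite[\S III.3]{Dem}), carried out with convex functions that are smooth on $N_\Sigma$. We do not use \cite[Theorem 7.1.5]{BGJK1}.

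Two further works are related. On $\R^n$, Lagerberg currents whose $d'd''$ has a sign were studied by Elkhadhra and Zahmoul \cite{EZ}. Berndtsson \cite{Ber} studied the span of the strongly positive real forms, and the forms that are both weakly positive and weakly negative. We claim no novelty for the linear algebra in Lemma \ref{lem:sl2}.

Section \ref{sec:linear} contains the linear algebra. Section \ref{sec:forms} sets up forms, currents and mass for an arbitrary fan. In Section \ref{sec:lift} we construct the lift and prove Theorem \ref{thmB}(i). Section \ref{sec:corr} contains the mass estimate, the proof of Theorem \ref{thmA} and a tropical Skoda--El Mir theorem. Theorem \ref{thmC} is proved in Section \ref{sec:real}.

\section*{Notation and conventions}

Fans are finite and consist of strictly convex rational polyhedral cones. We write $M$ for the dual of $N$, $M_\sigma=\sigma^\vee\cap M$, and $\chi^m$ for the character given by $m\in M$. The relation $\tau\prec\sigma$ means that $\tau$ is a face of $\sigma$. We put $\R_\infty=\R\cup\{\infty\}$.

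Our spaces $A^{r,s}(U)$ and $A_c^{r,s}(U)$ of Lagerberg forms and test forms are the complexifications of those in \cite[\S3.2]{BGJK1}. The forms and currents considered there are called \emph{real}. The space $D_{r,s}(U)$ is the topological dual of $A_c^{r,s}(U)$. Bidimension $(q,q)$ means bidegree $(p,p)$ with $p=n-q$. The weak topology is that of pointwise convergence on test forms.

On complex forms we put $d'=\pi^{-1/2}\partial$ and $d''=\pi^{-1/2}i\bar\partial$, so that $d'd''=\frac i\pi\partial\bar\partial=dd^c$. On both sides these operators act on currents by transposition with the usual signs. In particular $(d'd''T)(\eta)=T(d'd''\eta)$. A current is \emph{closed} if $d'T=d''T=0$.

We fix a smooth function $\theta\colon\R_\infty\to[0,1]$ with $\theta=1$ on $(-\infty,0]$ and $\theta=0$ on $[1,\infty]$.

\section{Positivity for complexified Lagerberg forms}\label{sec:linear}

Let $W$ be a real vector space with linear coordinates $y_1,\dots,y_d$. Let $\Lambda(W)=\bigoplus\Lambda^{r,s}(W)$ be the exterior $\C$-algebra on the $d'y_j$ and $d''y_j$. For a linear function $a\colon W\to\C$, the forms $d'a$ and $d''a$ are defined by $\C$-linearity.

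\subsection{The complex cones}\label{sec:cones}

Let $w_j$ be the complex coordinates on $W\otimes\C$ extending the $y_j$. As in \cite[\S2.3]{BGJK1}, we identify $\Lambda(W)$ with the algebra of complex forms on $W\otimes\C$ by $d'y_j\mapsto dw_j$ and $d''y_j\mapsto i\,d\bar w_j$.

\begin{defi}
A form in $\Lambda^{q,q}(W)$ is \emph{$\C$-strongly positive}, \emph{$\C$-positive} or \emph{$\C$-weakly positive} if the corresponding complex form is strongly positive, positive or weakly positive.
\end{defi}

The first cone is generated by the products \eqref{eq:elementary}. The second consists of the forms
\begin{equation}\label{eq:matrix}
(-1)^{q(q-1)/2}\sum_{I,J}h_{IJ}\,d'y_I\wedge d''y_J
\end{equation}
with $(h_{IJ})$ Hermitian positive semidefinite. The third consists of the forms that are non-negative on every complex subspace of dimension $q$. All three cones are closed, convex and stable under pull-back. Each is contained in the next, and the first spans $\Lambda^{q,q}(W)$ over $\C$. See \cite[\S2.1]{BGJK1} and \cite[\S III.1.A]{Dem}.

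A real form is \emph{strongly positive} if it lies in the cone generated by the products \eqref{eq:elementary} with real $a_j$. A form is \emph{symmetric} if its matrix in \eqref{eq:matrix} is symmetric.

\subsection{The real cone and an action of $\SL_2$}\label{sec:sl2}

The group $\SL_2(\C)$ acts on the algebra $\Lambda(W)$, through its standard representation on each plane $\C\,d'a\oplus\C\,d''a$. The action commutes with pull-backs and fixes every $d'a\wedge d''a$. Up to sign, Liu's monodromy map \cite{Liu} is the infinitesimal action of a unipotent subgroup.

Let $\Lambda^{q,q}_j(W)$ be the intersection of $\Lambda^{q,q}(W)$ with the isotypic component of $\Sym^{2j}\C^2$, and let $\Pi_j$ be the projection onto that component. The projection $\Pi=\Pi_0$ is the average over $\mathrm{SU}(2)$.

\begin{lem}\label{lem:sl2}
The following hold.
\begin{enumerate}
\item $\Lambda^{q,q}(W)$ is the direct sum of the $\Lambda^{q,q}_j(W)$ for $0\le j\le\min(q,d-q)$.
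\item $\Lambda_0^{q,q}(W)$ is the complex span of the strongly positive real forms.
\item A form is symmetric if and only if its components with odd $j$ vanish.
\end{enumerate}
\end{lem}

\begin{proof}
As a representation, $\Lambda(W)$ is the tensor product of $d$ factors $\C\oplus\C^2\oplus\C$. The summands of the $i$-th factor are spanned by $1$, by $d'y_i,d''y_i$, and by $d'y_i\wedge d''y_i$. The part of total degree $2q$ is therefore a sum of representations $(\C^2)^{\otimes2l}$, each involving $2l$ indices once and $q-l$ indices twice. Hence $l\le q$ and $q+l\le d$. Only $\Sym^{2j}\C^2$ with $j\le l$ occurs in $(\C^2)^{\otimes 2l}$, and $\Lambda^{q,q}(W)$ is the zero weight space in degree $2q$. This gives (i).

Strongly positive real forms are invariant. Conversely, by the first fundamental theorem of invariant theory \cite[Chapter II]{Weyl}, the invariants of $(\C^2)^{\otimes2l}$ are spanned by products of $l$ determinants. So $\Lambda^{q,q}_0(W)$ is spanned by products of forms $d'y_i\wedge d''y_h+d'y_h\wedge d''y_i$. By polarization, each such factor is a difference of strongly positive real forms. This gives (ii).

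The element of $\SL_2(\C)$ with $d'a\mapsto d''a$ and $d''a\mapsto-d'a$ transposes the matrix in \eqref{eq:matrix}. It acts by $(-1)^j$ on the zero weight vector of $\Sym^{2j}\C^2$. This gives (iii).
\end{proof}

\begin{lem}\label{lem:trace}
Give $W$ a Euclidean metric, take the $y_j$ orthonormal, and put $\beta=\sum d'y_j\wedge d''y_j$. Let $\lambda$ be a linear functional on $\Lambda^{q,q}(W)$ satisfying one of the following:
\begin{enumerate}[label=\textit{(\alph*)}]
\item $\lambda$ is non-negative on $\C$-strongly positive forms;
\item $\lambda=\lambda\circ\Pi$, and $\lambda$ is non-negative on strongly positive real forms.
\end{enumerate}
Then $|\lambda|\le c\,\lambda(\beta^q)$, with $c$ depending only on $d$.
\end{lem}

\begin{proof}
In case (a), choose a basis of $\Lambda^{q,q}(W)$ consisting of products \eqref{eq:elementary} with $|a_j|=1$. Completing $a_j$ to a unitary basis shows that $\beta-d'a_j\wedge d''\bar a_j$ is $\C$-strongly positive. Hence $\beta^q-\xi$ is $\C$-strongly positive for each basis element $\xi$, and so $0\le\lambda(\xi)\le\lambda(\beta^q)$. In case (b), argue in the same way with real $a_j$ and a basis of $\Lambda_0^{q,q}(W)$, which exists by Lemma \ref{lem:sl2}(ii). All Euclidean spaces of dimension $d$ are isometric, so the constant depends only on $d$.
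\end{proof}

\section{Forms and currents for an arbitrary fan}\label{sec:forms}

\subsection{Toric charts}\label{sec:charts}

For $\tau\in\Sigma$, let $X_\tau\subset X_\Sigma$ be the affine open subset and $N_\tau=\coprod_{\tau'\prec\tau}N(\tau')$ its image in $N_\Sigma$. There are natural retractions $p_\tau\colon X_\tau\to O(\tau)$ and $\pi_\tau\colon N_\tau\to N(\tau)$. A Lagerberg form $\eta$ on $U$ is a family of forms $\eta_\tau$ on the sets $U\cap N(\tau)$ such that $\eta=\pi_\tau^*\eta_\tau$ near each point of $U\cap N(\tau)$. Partitions of unity exist \cite[Proposition 3.2.12]{BGJK1}. Hence every test form is a finite sum of forms
\begin{equation}\label{eq:basic}
f\,\pi_\tau^*\xi,\qquad \tau\in\Sigma,\quad f\in A_c^{0,0}(U\cap N_\tau),\quad \xi\in\Lambda(N(\tau)).
\end{equation}
The space $A_c^{r,s}(U)$ is an inductive limit of Fr\'echet spaces \cite[Definition 3.2.4]{BGJK1}. In each of them, the support and the neighbourhoods on which $\eta=\pi_\tau^*\eta_\tau$ are fixed, and the topology is that of uniform convergence of all derivatives.

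A \emph{toric chart} is a cone $\sigma\in\Sigma$ together with generators $u_1,\dots,u_k$ of the monoid $M_\sigma$. When we work in a chart, we replace $U$ by $U\cap N_\sigma$ and $V$ by $V\cap X_\sigma$. The functions $z_i=\chi^{u_i}$ embed $X_\sigma$ as a closed analytic subset of $\C^k$, on which $\Sc$ acts diagonally.

We view $m\in M_\sigma$ as the continuous function $-\log|\chi^m|\colon N_\sigma\to\R_\infty$. Then the $u_i$ embed $N_\sigma$ as a closed subset of $\R_\infty^k$. For $\tau\prec\sigma$, the function $m$ is finite on $N(\tau)$ if $m\in\tau^\perp$, and identically $\infty$ otherwise. The $u_i$ lying in $\tau^\perp$ span $\tau^\perp$. The function $m$ is smooth on $\{m<\infty\}$, and $h(m)$ is smooth on $N_\sigma$ whenever $h$ is smooth and constant near $\infty$. For $I\subset\{1,\dots,k\}$ we put
\[
m_I=\sum_{i\in I}u_i,\qquad E^I=\{m_I=\infty\}.
\]

At a point $x\in N(\tau)$ we use the Euclidean metric
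\begin{equation}\label{eq:metric}
|v|^2=\sum_{u_i\in\tau^\perp}e^{-2u_i(x)}u_i(v)^2\qquad(v\in N(\tau)).
\end{equation}
All pointwise norms of Lagerberg forms refer to it. The associated form on $N(\tau)$ in the sense of Lemma \ref{lem:trace} is
\[
\beta=\sum_{u_i\in\tau^\perp}e^{-2u_i}\,d'u_i\wedge d''u_i.
\]
We have $|e^{-u_i}d'u_i|\le1$. Write $m\in M_\sigma$ as a sum of generators, and note that elements of $M_\sigma$ are bounded below on compact sets. It follows that for compact $K\subset N_\sigma$,
\begin{equation}\label{eq:bounded}
e^{-m},\quad |e^{-m}d'm|,\quad|e^{-m}d''m|\quad\text{are bounded on }K\cap\{m<\infty\}.
\end{equation}

\subsection{Complex forms and currents}\label{sec:complex}

We use the standard definitions on a reduced complex space \cite[\S1]{Dem85}. In a chart, put $\Omega=\C^k\setminus(X_\sigma\setminus V)$. A smooth form on $V$ is the restriction to $V\cap\T$ of a smooth form on $\Omega$. A current on $V$ is a current on $\Omega$ which vanishes on the test forms with zero restriction. Such a current is supported on $V$. It has order zero, or is weakly positive, positive or strongly positive, if this holds on $\Omega$. Locally, each of two embeddings is a holomorphic function of the other, so these notions do not depend on the chart. Weakly positive currents have order zero \cite[Proposition III.1.14]{Dem}.

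On the torus, $\trop^*$ is the algebra homomorphism which composes functions with $\trop$ and satisfies
\[
\trop^*d'm=-\frac1{2\sqrt\pi}\frac{d\chi^m}{\chi^m},\qquad
\trop^*d''m=-\frac i{2\sqrt\pi}\frac{d\bar\chi^m}{\bar\chi^m}.
\]
It commutes with $d'$ and $d''$, and identifies Lagerberg forms with $\Sc$-invariant forms \cite[Proposition 4.1.7]{BGJK1}. The same holds for each orbit $O(\tau)$, and the identification respects the three cones of \S\ref{sec:cones}.

Since $dz_i=z_i\cdot dz_i/z_i$, the metric \eqref{eq:metric} corresponds, up to a constant factor, to the metric induced on $O(\tau)$ by $\C^k$. In particular, the metrics given by two charts are equivalent on compact subsets of their overlap.

\begin{lem}\label{lem:orbit}
If a smooth form $\alpha$ on $\Omega$ restricts to zero on $V\cap\T$, then it restricts to zero on every $V\cap O(\tau)$.
\end{lem}

\begin{proof}
Take $v$ in the relative interior of $\tau$. The maps $a_t\colon\T\to\T$ given by $a_t(z)=(e^{-tu_i(v)}z_i)_i$ converge, as maps to $\C^k$, locally uniformly with all derivatives to $p_\tau$ for $t\to\infty$. Hence $p_\tau^*\alpha=\lim a_t^*\alpha=0$ on $\T\cap p_\tau^{-1}(V)$. The claim follows because $p_\tau\colon\T\to O(\tau)$ is a surjective submersion.
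\end{proof}

A smooth form $\alpha$ on $V$ therefore has a well-defined restriction to $V\cap O(\tau)$. We average this restriction over $\Sc$ and write the result as $\trop^*\alpha_\tau$, for a Lagerberg form $\alpha_\tau$ on $U\cap N(\tau)$. The map $\alpha\mapsto\alpha_\tau$ commutes with $d'$ and $d''$. If $\alpha$ comes from a form on $\Omega$ that lies in one of the three positive cones, then $\alpha_\tau$ lies in the corresponding cone. Since $\Sc$ acts by isometries on $\C^k$, we have
\begin{equation}\label{eq:norms}
|\alpha_\tau(x)|\le c\sup_{\trop^{-1}(x)}|\alpha|
\end{equation}
for every form $\alpha$ on $\Omega$, with $c$ depending only on $n$.

In the other direction, let $\eta$ be a Lagerberg form on $U$. Over a neighbourhood of a point of $U\cap N(\tau)$ we have $\trop^*\eta=p_\tau^*\trop^*\eta_\tau$, and $p_\tau$ extends locally to a holomorphic map on an open subset of $\C^k$. So $\trop^*\eta$ is a smooth invariant form on $V$ with $(\trop^*\eta)_\tau=\eta_\tau$. By \eqref{eq:norms}, $|\eta|$ is locally bounded. The same formula shows that $\trop^*$ is continuous on test forms. Together with a partition of unity on $\Omega$, it also shows that if $\eta$ lies pointwise in one of the three cones, then $\trop^*\eta$ has an extension to $\Omega$ lying in the corresponding cone.

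\begin{defi}
The \emph{direct image} of a current $S$ on $V$ is given by $(\trop_*S)(\eta)=S(\trop^*\eta)$. A current $T\in D_{q,q}(U)$ is \emph{$\C$-weakly positive} (resp.\ \emph{$\C$-positive}, \emph{$\C$-strongly positive}) if $T(\eta)\ge0$ for all test forms that are pointwise $\C$-strongly positive (resp.\ $\C$-positive, $\C$-weakly positive).
\end{defi}

By the above, $\trop_*$ is weakly continuous, commutes with $d'$ and $d''$, and respects the three notions of positivity.

\begin{rem}\label{rem:real}
A real current $T$ is positive in the sense of \cite{BGJK1} if it vanishes on test forms with antisymmetric matrix \eqref{eq:matrix} and is non-negative on those with real symmetric positive semidefinite matrix. This is equivalent to $\C$-positivity of $T$. Indeed, the real parts of the positive semidefinite Hermitian matrices are the real symmetric positive semidefinite matrices, and their imaginary parts are all the antisymmetric matrices. One applies this to test forms \eqref{eq:basic} with $f\ge0$ to see that a real $\C$-positive current kills antisymmetric forms.
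\end{rem}

\begin{rem}\label{rem:F}
Let $\kappa$ be the complex conjugation of $X_\Sigma$. On invariant $(r,s)$-forms, the involution $F$ of \cite[\S4.2]{BGJK1} is $F\alpha=(-1)^s\,\overline{\kappa^*\alpha}$. This formula makes sense for any fan. The map $F$ is antilinear, commutes with $d'$ and $d''$, and fixes the pull-backs of real Lagerberg forms. On currents put $(FS)(\alpha)=\overline{S(F\alpha)}$. Then $F$ preserves order zero, and $\trop_*FS$ is the complex conjugate of $\trop_*S$.
\end{rem}

\subsection{The local mass of a Lagerberg current}

Let $T\in D_{r,s}(U)$. For $\xi\in\Lambda^{r,s}(N(\tau))$, put $T^\xi(f)=T(f\pi_\tau^*\xi)$. We say that $T$ has \emph{measure co-coefficients} if every $T^\xi$ is given by a complex Radon measure on $U\cap N_\tau$. This measure is unique by \cite[Corollary 3.2.13]{BGJK1}. A linear functional with this property is automatically continuous, because on each of the Fr\'echet spaces of \S\ref{sec:charts} the decomposition into forms \eqref{eq:basic} can be made with one fixed partition of unity.

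Assume that $T$ has measure co-coefficients. The restriction of $T^\xi$ to $U\cap N(\tau)$ is linear in $\xi$. We write it as $\lambda_\tau(\xi)\mu_\tau$, where $\mu_\tau$ is a positive Radon measure on $U\cap N(\tau)$ and $\lambda_\tau$ is a locally integrable function with values in the dual of $\Lambda^{r,s}(N(\tau))$. Then
\begin{equation}\label{eq:strata}
T(\eta)=\sum_{\tau\in\Sigma}\int_{U\cap N(\tau)}\lambda_\tau(\eta_\tau)\,d\mu_\tau
\end{equation}
for every test form, and the integrals converge absolutely. Indeed, for a form \eqref{eq:basic} this says that $T^\xi$ is the sum of its restrictions to the strata of $N_\tau$.

\begin{defi}\label{def:mass}
In a chart, the \emph{mass} of $T$ is the Borel measure $\|T\|=\sum_\tau|\lambda_\tau|\,\mu_\tau$. A current has \emph{$\C$-finite local mass} if it has measure co-coefficients and, in every chart, $\|T\|$ is finite on compact subsets of $U$.
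\end{defi}

By the equivalence of the metrics, it suffices to check this in one chart around each point. For such a current, \eqref{eq:strata} gives
\begin{equation}\label{eq:massbound}
|T(\eta)|\le\|T\|(\supp\eta)\,\sup|\eta|.
\end{equation}

In a chart, let $T^{IJ}(f)=T(f\,d'u_I\wedge d''u_J)$ for $f\in A_c^{0,0}(U\setminus E^{I\cup J})$. Then $T$ has measure co-coefficients in the chart if and only if all $T^{IJ}$ are Radon measures. The map $v\mapsto(e^{-u_i}u_i(v))_i$ is isometric for \eqref{eq:metric}. Hence $\|T\|$ is bounded above and below by constant multiples of
\begin{equation}\label{eq:weights}
\sum_{I,J}e^{-m_I-m_J}|T^{IJ}|,
\end{equation}
where each summand is extended by zero to $U$. For positive currents and smooth fans, we thus recover \cite[Definition 6.2.1]{BGJK1}.

\begin{lem}\label{lem:order0}
If $S$ has order zero, then $T=\trop_*S$ has $\C$-finite local mass.
\end{lem}

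\begin{proof}
In a chart, $T^{IJ}(f)$ is a constant times $S\bigl((f\circ\trop)\,dz_I\wedge d\bar z_J/(z_I\bar z_J)\bigr)$, and $|z_I\bar z_J|=e^{-m_I-m_J}$. So $T^{IJ}$ is a Radon measure, and $e^{-m_I-m_J}|T^{IJ}|$ is bounded by a constant times the image under $\trop$ of the total variation of $S$. This image is locally finite since $\trop$ is proper.
\end{proof}

\begin{lem}\label{lem:positive}
Let $T\in D_{q,q}(U)$.
\begin{enumerate}
\item Suppose that $T$ is non-negative on the test forms lying pointwise in one of the three cones of \S\ref{sec:cones}. Then $T$ has measure co-coefficients, and $\lambda_\tau$ is non-negative on that cone $\mu_\tau$-almost everywhere.
\item Suppose that $T=T\circ\Pi$ and that $T$ is non-negative on strongly positive real test forms. Then $T$ has measure co-coefficients, and $\lambda_\tau$ satisfies condition (b) of Lemma \ref{lem:trace} almost everywhere.
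\end{enumerate}
\end{lem}

\begin{proof}
For $\xi$ in the cone, $T^\xi$ is non-negative on non-negative functions. It is therefore locally bounded for the supremum norm, and hence a positive Radon measure. In case (i) the cone spans $\Lambda^{q,q}$. In case (ii) it spans the image of $\Pi$, and $T^\xi=T^{\Pi\xi}$. So all $T^\xi$ are Radon measures. For the statements on $\lambda_\tau$, let $\xi$ run through a countable dense subset of the cone.
\end{proof}

\section{Lifting Lagerberg currents}\label{sec:lift}

\subsection{The canonical lift}

Let $T\in D_{r,s}(U)$ have $\C$-finite local mass. For a test form $\alpha$ on $V$, we define
\begin{equation}\label{eq:lift}
T^\sharp(\alpha)=\sum_{\tau\in\Sigma}\int_{U\cap N(\tau)}\lambda_\tau(\alpha_\tau)\,d\mu_\tau.
\end{equation}

\begin{prop}\label{prop:lift}
The functional $T^\sharp$ is an $\Sc$-invariant current of order zero on $V$ with $\trop_*T^\sharp=T$. If $T$ is $\C$-weakly positive (resp.\ $\C$-positive, $\C$-strongly positive), then $T^\sharp$ is weakly positive (resp.\ positive, strongly positive).
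\end{prop}

\begin{proof}
In a chart, \eqref{eq:norms} gives
\begin{equation}\label{eq:liftbound}
|T^\sharp(\alpha)|\le c\,\|T\|\bigl(\trop(V\cap\supp\alpha)\bigr)\sup|\alpha|
\end{equation}
for test forms $\alpha$ on $\Omega$. By Lemma \ref{lem:orbit}, $T^\sharp$ is a current on $V$. It is invariant because $\alpha_\tau$ is defined by averaging. The identity $\trop_*T^\sharp=T$ is \eqref{eq:strata}. The last claim follows from Lemma \ref{lem:positive}(i), since $\alpha\mapsto\alpha_\tau$ respects the three cones.
\end{proof}

We now work in a chart, and we denote the pull-back to $V$ of a function on $U$ by the same letter. A \emph{monomial form} is a form $\alpha=z^a\bar z^b\,dz_I\wedge d\bar z_J$ on $\C^k$ with $a,b\in\N^k$. The torus $\Sc$ acts on it by a character. It is invariant if and only if
\begin{equation}\label{eq:weight}
\sum_ia_iu_i+m_I=\sum_ib_iu_i+m_J.
\end{equation}
In this case we call the common value $m\in M_\sigma$ the \emph{weight} of $\alpha$. On $X_\sigma$ we then have $z^az_I=z^bz_J=\chi^m$.

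\begin{lem}\label{lem:dense}
An invariant current $R$ on $V$ is zero if $R(\rho\alpha)=0$ for all $\rho\in A_c^{0,0}(U)$ and all invariant monomial forms $\alpha$.
\end{lem}

\begin{proof}
By invariance, $R(\rho\alpha)=0$ also for the other monomial forms, and hence for all forms with polynomial coefficients. Let $\gamma$ be a test form on $\Omega$. Choose $\rho$ equal to $1$ on $V\cap\supp\gamma$, and extend it to a test function $\tilde\rho$ on $\Omega$. By the Weierstrass theorem, there are polynomial forms $\alpha_j$ converging to $\gamma$ with all derivatives on $\supp\tilde\rho$. Then $R(\gamma)=R(\tilde\rho\gamma)=\lim R(\tilde\rho\alpha_j)=0$.
\end{proof}

The next lemma is the key to the singular case.

\begin{lem}\label{lem:truncation}
Let $\alpha$ be an invariant monomial form of weight $m$, and let $\rho\in A_c^{0,0}(U)$. For $t\ge0$ there are Lagerberg test forms $\eta_t$, supported in $\supp\rho$, with
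\[
\trop^*\eta_t=\theta(m-t)\rho\alpha.
\]
For $\delta\in\{\mathrm{id},d',d'',d'd''\}$, the norms $|\delta\eta_t|$ are bounded independently of $t$, and $(\delta\eta_t)_\tau\to(\delta(\rho\alpha))_\tau$ pointwise on every stratum as $t\to\infty$.
\end{lem}

\begin{proof}
Put $\xi=d'u_I\wedge d''u_J$. On the orbits where $m$ is finite, we have
\[
\alpha=|\chi^m|^2\,\frac{dz_I}{z_I}\wedge\frac{d\bar z_J}{\bar z_J}=c_0\trop^*(e^{-2m}\xi)
\]
for a constant $c_0$. On any other orbit, one of the coordinates occurring in $z^az_I$ vanishes identically, so $\alpha$ restricts to zero.

Put $g_t(y)=\theta(y-t)e^{-2y}$ and $\eta_t=c_0\,\rho\,g_t(m)\xi$. This is a Lagerberg form on $U$, because the $u_i$ with $i\in I\cup J$ are finite where $m$ is finite, and $g_t(m)$ vanishes on $\{m>t+1\}$. It has the required pull-back. On a stratum where $m$ is finite, $\eta_t$ agrees with $(\rho\alpha)_\tau$ on any given compact set for large $t$. On the other strata both forms vanish. This proves the convergence.

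The forms $\rho$, $d'\rho$, $d''\rho$ and $d'd''\rho$ are bounded. The function $g_t$ and its first two derivatives are bounded by $Ce^{-2y}$, with $C$ independent of $t$. So it remains to bound the four forms
\begin{equation}\label{eq:four}
e^{-2m}\xi,\quad e^{-2m}d'm\wedge\xi,\quad e^{-2m}d''m\wedge\xi,\quad e^{-2m}d'm\wedge d''m\wedge\xi
\end{equation}
on $\supp\rho\cap\{m<\infty\}$. By \eqref{eq:weight}, we have $m=m'+m_I$ with $m'\in M_\sigma$. Since $d'm_I\wedge d'u_I=0$, we get
\[
e^{-m}d'u_I=e^{-m'}\bigwedge_{i\in I}e^{-u_i}d'u_i,\qquad
e^{-m}d'm\wedge d'u_I=e^{-m'}d'm'\wedge\bigwedge_{i\in I}e^{-u_i}d'u_i.
\]
Both forms are bounded by \eqref{eq:bounded}. The same holds with $J$ and $d''$ in place of $I$ and $d'$. Up to sign, each form in \eqref{eq:four} is the product of one form of the first kind and one of the second kind.
\end{proof}

By dominated convergence, a current $T$ of $\C$-finite local mass and of suitable bidimension satisfies
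\begin{equation}\label{eq:limit}
T^\sharp(\delta(\rho\alpha))=\lim_{t\to\infty}T(\delta\eta_t).
\end{equation}

\subsection{Differentials and uniqueness}

In this subsection, $\delta$ is one of $d'$, $d''$, $d'd''$.

\begin{prop}\label{prop:commute}
If $T$ and $\delta T$ have $\C$-finite local mass, then $\delta(T^\sharp)=(\delta T)^\sharp$.
\end{prop}

\begin{proof}
Both sides are invariant, and we may work in a chart. For $\rho\alpha$ as in Lemma \ref{lem:truncation}, we apply \eqref{eq:limit} twice and obtain
\[
(\delta T)^\sharp(\rho\alpha)=\lim(\delta T)(\eta_t)=\pm\lim T(\delta\eta_t)=\pm T^\sharp(\delta(\rho\alpha))=(\delta(T^\sharp))(\rho\alpha),
\]
where the sign is the one in the definition of $\delta$ on currents. We conclude by Lemma \ref{lem:dense}.
\end{proof}

The following lemma is a variant of the support theorems of Federer and Bassanelli \cite{Bas}. We include the short proof.

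\begin{lem}\label{lem:support}
Let $S$ be a current on an open subset of $\C^k$ such that $S$ and $\delta S$ have order zero. Then $\mathbf 1_{\{z_i=z_j=0\}}S\wedge dz_i\wedge d\bar z_j=0$ for all $i,j$.
\end{lem}

\begin{proof}
Let $\ell$ be a linear form on $\C^k$ and let $\gamma$ be a test form.

For $\delta=d'$, choose $\varphi\in C_c^\infty(\C)$ with $\varphi(w)=w$ near $0$, and put $h_\epsilon=\epsilon\varphi(\ell/\epsilon)$. Then $h_\epsilon\to0$ uniformly, while $\partial h_\epsilon$ is bounded and tends pointwise to $\mathbf 1_{\{\ell=0\}}d\ell$. Since $(\partial S)(h_\epsilon\gamma)\to0$ and $S(h_\epsilon\partial\gamma)\to0$, we get $\mathbf 1_{\{\ell=0\}}S\wedge d\ell=0$. Now take $\ell=z_i$. The case $\delta=d''$ follows by conjugation.

For $\delta=d'd''$, choose instead $\varphi(w)=|w|^2$ near $0$, and put $h_\epsilon=\epsilon^2\varphi(\ell/\epsilon)$. Then $h_\epsilon$ and $dh_\epsilon$ tend to $0$ uniformly, while $\partial\bar\partial h_\epsilon$ is bounded and tends pointwise to $\mathbf 1_{\{\ell=0\}}d\ell\wedge d\bar\ell$. From $(\partial\bar\partial S)(h_\epsilon\gamma)\to0$ we get $\mathbf 1_{\{\ell=0\}}S\wedge d\ell\wedge d\bar\ell=0$. Apply this to all linear combinations $\ell$ of $z_i$ and $z_j$, restrict to $\{z_i=z_j=0\}$, and polarize.
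\end{proof}

\begin{prop}\label{prop:unique}
Let $S\in D_{r,s}(V)$ be invariant, with $S$ and $\delta S$ of order zero. Then $S=(\trop_*S)^\sharp$.
\end{prop}

\begin{proof}
The current $T=\trop_*S$ has $\C$-finite local mass by Lemma \ref{lem:order0}. We work in a chart and take $\rho\alpha$ as in Lemma \ref{lem:truncation}. Let $Z=V\cap\{\chi^m=0\}$. By \eqref{eq:limit} and dominated convergence for the coefficients of $S$,
\[
T^\sharp(\rho\alpha)=\lim S(\theta(m-t)\rho\alpha)=S(\mathbf 1_{V\setminus Z}\,\rho\alpha).
\]
At a point of $Z$ we have $z^az_I=z^bz_J=0$. So either $z^a\bar z^b=0$, and then the form $\alpha$ on $\C^k$ vanishes at that point, or $z_i=z_j=0$ for some $i\in I$ and $j\in J$. In view of Lemma \ref{lem:support}, the complex measure $S\wedge\rho\alpha$ vanishes on all Borel subsets of $Z$. Hence $T^\sharp(\rho\alpha)=S(\rho\alpha)$, and Lemma \ref{lem:dense} gives the claim.
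\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(i)]
The map is well defined by Lemma \ref{lem:order0}. It is surjective by Propositions \ref{prop:lift} and \ref{prop:commute}, and injective by Proposition \ref{prop:unique}. Its inverse is $T\mapsto T^\sharp$.
\end{proof}

\section{The correspondence theorem}\label{sec:corr}

\subsection{The mass estimate}

We first construct test forms which approximate $\beta^q$ near a given point and differ from one fixed test form by $d'd''$-exact terms.

\begin{lem}\label{lem:testforms}
Let $x\in U\cap N(\sigma)$, and fix a chart with cone $\sigma$. There are an open neighbourhood $B$ of $x$, a compact set $K\subset U$, and test forms $\eta$ and $\gamma_t$ for $t\ge0$, all supported in $K$, with the following properties:
\begin{enumerate}
\item $\omega_t=\eta+d'd''\gamma_t$ is a strongly positive real $(q,q)$-form;
\item $\omega_t\to\beta^q$ pointwise on $B$ as $t\to\infty$;
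\item the forms $\omega_t$, $\gamma_t$, $d'\gamma_t$ and $d''\gamma_t$ are bounded independently of $t$.
\end{enumerate}
\end{lem}

\begin{proof}
Put
\[
h_t(y)=\int_y^\infty(s-y)e^{-2s}\theta(s-t)\,ds,\qquad\psi_t=\sum_{i=1}^kh_t(u_i).
\]
The function $h_t$ is convex and non-increasing, and it vanishes for $y\ge t+1$. It satisfies $0\le h_t\le e^{-2y}$, $|h_t'|\le e^{-2y}$ and $h_t''=\theta(y-t)e^{-2y}$. So $\psi_t$ is smooth on $N_\sigma$, and $d'd''\psi_t$ is strongly positive and tends pointwise to $\beta$. On a compact neighbourhood $K\subset U$ of $x$, the forms $d'\psi_t$, $d''\psi_t$ and $d'd''\psi_t$ are bounded independently of $t$, and $0\le\psi_t\le C_0$ for some constant $C_0$.

For constants $t_0$ and $C_1>0$, consider
\[
\phi=C_1\Bigl(\sum_{u_i\notin\sigma^\perp}h_0(u_i-t_0)+\sum_{u_i\in\sigma^\perp}(u_i-u_i(x))^2\Bigr).
\]
This is a smooth function on $N_\sigma$ which is convex on each stratum, with $\phi\ge0$ and $\phi(x)=0$. The sets
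\begin{equation}\label{eq:nbhd}
\{u_i>t_0\text{ for }u_i\notin\sigma^\perp,\quad|u_i-u_i(x)|<\epsilon\text{ for }u_i\in\sigma^\perp\}
\end{equation}
form a basis of neighbourhoods of $x$, and $h_0\ge h_0(0)>0$ on $(-\infty,0]$. Choosing first $t_0$ and then $C_1$ large, we may therefore assume that $L=\{\phi\le C_0+3\}$ lies in the interior of $K$. Then $L$ is compact. Put $B=\{\phi<1\}$. Choose a test function $\rho\ge0$ supported in $K$ with $\rho=1$ on $L$. If $q=0$, we take $\eta=\rho$ and $\gamma_t=0$. From now on let $q\ge1$.

Let $\Phi\colon\R\to\R$ be smooth and convex, with $\Phi(y)=\max(y,0)$ for $|y|\ge1$. The function $v_t=\Phi(\psi_t+2-\phi)$ vanishes on $K\setminus L$. We extend it by zero outside $K$ and put $\phi_t=\phi+v_t$. On $B$ we have $\phi_t=\psi_t+2$. On $K$ we have
\[
d'd''\phi_t=(1-\Phi')\,d'd''\phi+\Phi'\,d'd''\psi_t+\Phi''\,d'(\psi_t-\phi)\wedge d''(\psi_t-\phi),
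\]
where $\Phi'$ and $\Phi''$ are evaluated at $\psi_t+2-\phi$. As $0\le\Phi'\le1$ and $\Phi''\ge0$, this form is strongly positive. It is bounded independently of $t$, and so are $v_t$, $d'v_t$ and $d''v_t$. Now define
\[
\eta=\rho\,(d'd''\phi)^q,\qquad
\gamma_t=v_t\sum_{j=0}^{q-1}(d'd''\phi_t)^j\wedge(d'd''\phi)^{q-1-j}.
\]
The form $d'd''\gamma_t=(d'd''\phi_t)^q-(d'd''\phi)^q$ is supported in $L$. Hence $\omega_t=\rho\,(d'd''\phi_t)^q$, which gives (i) and (ii). The sum in $\gamma_t$ is closed and uniformly bounded on $K$, which gives (iii).
\end{proof}

\begin{prop}\label{prop:estimate}
Let $T\in D_{q,q}(U)$ satisfy one of the following:
\begin{enumerate}[label=\textit{(\alph*)}]
\item $T$ is $\C$-weakly positive;
\item $T=T\circ\Pi$, and $T$ is non-negative on strongly positive real test forms.
\end{enumerate}
Then, in the notation of Lemma \ref{lem:testforms} and with $c$ depending only on $n$,
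\begin{equation}\label{eq:estimate}
\|T\|(B)\le c\liminf_{t\to\infty}\bigl(T(\eta)+T(d'd''\gamma_t)\bigr).
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{lem:positive}, $T$ has measure co-coefficients and $\lambda_\tau$ satisfies the hypothesis of Lemma \ref{lem:trace} almost everywhere. In particular $\lambda_\tau(\omega_t)\ge0$. Lemma \ref{lem:trace}, Fatou's lemma and \eqref{eq:strata} yield
\[
\|T\|(B)\le c\sum_\tau\int_{B\cap N(\tau)}\lambda_\tau(\beta^q)\,d\mu_\tau\le c\liminf_{t\to\infty}T(\omega_t).\qedhere
\]
\end{proof}

The case $R=0$ of the next theorem contains Theorem \ref{thmB}(ii).

\begin{thm}\label{thm:finite}
Let $T,R\in D_{q,q}(U)$. Assume that $R$ has $\C$-finite local mass and that $T+R$ satisfies (a) or (b) of Proposition \ref{prop:estimate}. If $\delta T$ has $\C$-finite local mass for some $\delta\in\{d',d'',d'd''\}$, then so has $T$.
\end{thm}

\begin{proof}
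We have
\[
T(d'd''\gamma_t)=(d'd''T)(\gamma_t)=\pm(d'T)(d''\gamma_t)=\pm(d''T)(d'\gamma_t).
\]
By \eqref{eq:massbound} and Lemma \ref{lem:testforms}(iii), these numbers are bounded independently of $t$, and so are the numbers $R(\omega_t)$. Hence $\|T+R\|(B)<\infty$ by \eqref{eq:estimate}. As $x$ was arbitrary, $T+R$ has $\C$-finite local mass, and therefore so has $T$.
\end{proof}

\subsection{Proof of the correspondence}

\begin{proof}[Proof of Theorem \ref{thmA}]
By \S\ref{sec:complex}, $\trop_*$ maps the first cone continuously into the second. For $S$ in the first cone, $S$ and $dd^cS$ have order zero. So $S=(\trop_*S)^\sharp$ by Proposition \ref{prop:unique}, and the map is injective.

Let $T$ lie in the second cone. The current $\varepsilon\,d'd''T$ is closed and $\C$-weakly positive, so it has $\C$-finite local mass by Theorem \ref{thm:finite}. A second application of that theorem shows that $T$ has $\C$-finite local mass. Proposition \ref{prop:commute} gives $dd^cT^\sharp=(d'd''T)^\sharp$. By Proposition \ref{prop:lift}, $T^\sharp$ lies in the first cone and maps to $T$.

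If $T$ is closed or $d'd''$-closed, then the same holds for $T^\sharp$ by Proposition \ref{prop:commute}. The stronger notions of positivity pass to $T^\sharp$ by Proposition \ref{prop:lift}. The converse implications hold for any direct image. By Remark \ref{rem:F}, both $FS$ and $dd^cFS$ have order zero, and $\trop_*FS$ is the conjugate of $\trop_*S$. So Theorem \ref{thmB}(i) shows that $FS=S$ if and only if $\trop_*S$ is real.

It remains to prove that $T\mapsto T^\sharp$ is continuous on the second cone. Let $T_j\to T$ be a convergent net, and put $R_j=\varepsilon\,d'd''T_j$. This net also converges weakly. Since $R_j$ is closed, \eqref{eq:estimate} bounds its mass near any given point by its value on one fixed test form. Hence $\limsup_j\|R_j\|(K)<\infty$ for every compact set $K$ in a chart. Using \eqref{eq:estimate} for $T_j$, together with \eqref{eq:massbound}, we get
\[
\|T_j\|(B)\le c\,|T_j(\eta)|+C\,\|R_j\|(K)
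\]
with $C$ independent of $j$. So $\limsup_j\|T_j\|$ is also finite on compact sets in charts. By \eqref{eq:liftbound}, every universal subnet of $(T_j^\sharp)$ converges pointwise on test forms to a current $S$ of order zero. The first cone is weakly closed, so it contains $S$. Moreover $\trop_*S=T$, and hence $S=T^\sharp$. Therefore $T_j^\sharp\to T^\sharp$.
\end{proof}

By Remark \ref{rem:real}, the closed, positive and $F$-invariant case of Theorem \ref{thmA} is the statement of \cite[Theorem 7.1.5]{BGJK1}, now for an arbitrary fan. Invariance under $F$ is a true restriction. On $\R^2$, the constant form $d'a\wedge d''\bar a$ with $a=y_1+iy_2$ defines a closed $\C$-strongly positive current which is not real.

The next example shows that positive currents cannot be moved to a resolution. It is a toric analogue of the phenomenon, found by M\'eo \cite{Meo}, that the strict transform of a closed positive current can have infinite local mass.

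\begin{ex}\label{ex:resolution}
Let $N=\Z^3$ with coordinates $y_1,y_2,y_3$. Let $\Sigma$ consist of the faces of the cone $\sigma$ spanned by $(1,1,0)$ and $(1,-1,0)$, and let $U=\{|y_3|<1\}$. Define
\[
T(\eta)=\sum_{j\ge1}\frac1{j^2}\int_{-1}^1\ell_j^*\eta,\qquad\ell_j(t)=(2j,jt,t),
\]
for test forms $\eta$ of bidegree $(1,1)$. On the $j$-th segment we have $y_1\pm y_2\ge j$, so the segments approach the line $N(\sigma)$. Hence $\int\ell_j^*\eta=\int\eta_\sigma$ for large $j$, and the series converges. Each summand is real, closed and positive. By Lemma \ref{lem:positive}, whose proof does not use continuity, $T$ has measure co-coefficients. So $T$ is a closed positive current on $U$.

The vector $(1,0,0)$ is not a sum of two non-zero elements of $\sigma\cap N$. Hence every smooth subdivision $\Sigma'$ of $\Sigma$ contains the ray through it. The corresponding open subset of $N_{\Sigma'}$ is $\R_\infty\times\R^2$. It contains the compact set $K=[0,\infty]\times[-1,1]\times[-\frac12,\frac12]$, which lies over $U$. For $\xi=d'y_2\wedge d''y_2$, we find
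\[
T^\xi(K\cap N_\R)\ge\sum_{j\ge2}\frac1{j^2}\cdot j^2\cdot\frac2j=\infty.
\]
By Lemma \ref{lem:positive}, no positive current on the preimage of $U$ in $N_{\Sigma'}$ agrees with $T$ on $U\cap N_\R$.
\end{ex}

\subsection{The tropical Skoda--El Mir theorem}

We obtain \cite[Theorem 7.2.4]{BGJK1} for all fans and for $\C$-weakly positive currents.

\begin{cor}
Let $E$ be the intersection of $U$ with a union of closures of strata. Let $T$ be a closed $\C$-weakly positive current on $U\setminus E$. Then $T$ extends to a closed $\C$-weakly positive current on $U$ if and only if, in every chart, $\|T\|(K\setminus E)<\infty$ for all compact $K\subset U$. In that case \eqref{eq:strata}, with the integrals taken over the complement of $E$, defines such an extension.
\end{cor}

\begin{proof}
The condition is necessary by Theorem \ref{thm:finite}. Assume that it holds, and let $Z=\trop^{-1}(E)$. In a chart, $Z$ is a closed analytic subset of $\Omega$. The current $T^\sharp$ is closed and weakly positive on $\Omega\setminus Z$, and it has finite mass near each point of $Z$ by \eqref{eq:liftbound}. By the Skoda--El Mir theorem \cite[Theorem III.2.3]{Dem}, its extension by zero is closed and weakly positive on $\Omega$. This extension is given by \eqref{eq:lift}, with the integrals taken over the complement of $E$. It is therefore a current on $V$, and its direct image is the required extension.
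\end{proof}

\section{Weakly positive real Lagerberg currents}\label{sec:real}

A real current $T\in D_{q,q}(U)$ is \emph{weakly positive} if it vanishes on antisymmetric test forms and is non-negative on strongly positive real test forms \cite[Definition 5.1.9]{BGJK1}. We put $p=n-q$, and we extend $T$ by zero to the other bidegrees.

The action of $\SL_2(\C)$ commutes with pull-backs, so it and the projections $\Pi_j$ operate on Lagerberg forms on $U$. In linear coordinates we have $d'=\sum d'y_l\wedge\partial_l$ and $d''=\sum d''y_l\wedge\partial_l$. Hence, for $g\in\SL_2(\C)$, the operators $gd'g^{-1}$ and $gd''g^{-1}$ are linear combinations of $d'$ and $d''$, and $g$ commutes with $d'd''$. It follows that the space
\[
\mathcal E=d'A_c(U)+d''A_c(U)
\]
is stable under $\SL_2(\C)$ and, by averaging, under $\Pi$. A current is closed if and only if it vanishes on $\mathcal E$.

\subsection{Existence of lifts}

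\begin{proof}[Proof of Theorem \ref{thmC}(i) and (ii)]
Let $T\in\mathcal W^p$. The current $T\circ\Pi$ is closed and satisfies condition (b) of Proposition \ref{prop:estimate}. By Theorem \ref{thm:finite}, it has $\C$-finite local mass. By Propositions \ref{prop:lift}, \ref{prop:commute} and \ref{prop:unique}, a closed current of $\C$-finite local mass has a unique closed invariant lift of order zero. This proves (i).

For (ii), it suffices to show that the closed current $R=T-T\circ\Pi$ has $\C$-finite local mass. By Lemma \ref{lem:sl2}, $R$ is the sum of the $T\circ\Pi_j$ for even $j$ with $2\le j\le\min(p,q)$. So $R=0$ if $\min(p,q)\le1$. There remains the case $p=2$ and $n\ge4$, where $R=R\circ\Pi_2$.

We first show that $R$ has locally constant coefficients on $U\cap N_\R$. Let $f$ be a test function on this set, and let $\xi\in\Lambda^{n-4,n}(N_\R)$. As $\xi$ has top degree in the $d''y_l$, for each $l$ there is a constant form $\xi'$ with $(\partial_lf)\xi=d''(f\xi')$. Hence $(\partial_lf)\,g\xi\in\mathcal E$ for all $g\in\SL_2(\C)$. Every copy of $\Sym^4\C^2$ in total degree $2n-4$ contains a non-zero vector of bidegree $(n-4,n)$ and is spanned by its orbit. So $R((\partial_lf)\zeta)=0$ for all $\zeta\in\Lambda_2^{q,q}(N_\R)$. Since $R=R\circ\Pi_2$, this holds for all constant forms $\zeta$, which proves the claim.

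Now let $x\in U\cap N(\sigma)$, and fix a chart with cone $\sigma$. Suppose first that the $u_i$ with $i\in I\cup J$ do not span $M_\R$. Then $d'u_I\wedge d''u_J$ is pulled back from a space of dimension at most $n-1=q+1$. By Lemma \ref{lem:sl2}(i) it is killed by $\Pi_2$, so $R^{IJ}=0$.

Suppose next that they span $M_\R$. Then $U\setminus E^{I\cup J}=U\cap N_\R$, and $R^{IJ}$ is locally a constant multiple of Lebesgue measure. Let $B\subset U$ be a relatively compact neighbourhood of $x$ of the form \eqref{eq:nbhd}. The set $B\cap N_\R$ is convex, so the multiple is constant on it. All $u_i$ are bounded below on $B$, and $I\cup J$ contains the indices of a basis of $M_\R$. Hence $e^{-m_I-m_J}$ is Lebesgue integrable on $B\cap N_\R$. By \eqref{eq:weights}, $R$ has $\C$-finite local mass.
\end{proof}

\subsection{Sharpness of the range}

\begin{proof}[Proof of Theorem \ref{thmC}(iii)]
Let $3\le p\le n-2$. Choose linear coordinates $y_1,\dots,y_n$ on $N_\R$, and put $\xi_l=d'y_l\wedge d''y_l$. The coefficients of the polynomial
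\[
(s\,d'y_1+t\,d''y_1)\wedge\dots\wedge(s\,d'y_4+t\,d''y_4)
\]
in $s$ and $t$ span a copy of $\Sym^4\C^2$. The coefficient $\omega$ of $s^2t^2$ is therefore a non-zero real element of $\Lambda^{2,2}_2(N_\R)$. Up to a scalar, it is the form of \cite[Example 2.3.6]{BGJK1}. Put
\[
\zeta=\omega\wedge\xi_5\wedge\dots\wedge\xi_{p+1}\in\Lambda_2^{p-1,p-1}(N_\R),
\]
where $\zeta=\omega$ if $p=3$. This form is non-zero, and it does not involve $y_n$ because $p+1<n$. For $\eta\in A_c^{q,q}(U)$, define a function $G(\eta)$ on $U\cap N_\R$ by
\[
\zeta\wedge d'd''\eta=G(\eta)\,\xi_1\wedge\dots\wedge\xi_n.
\]

The operator $G$ is real and kills $d'$-exact and $d''$-exact forms. The wedge product into top degree is $\SL_2$-invariant, so it pairs only equal isotypic components. Hence $G=G\circ\Pi_2$. By Lemma \ref{lem:sl2}, $G$ kills antisymmetric forms and strongly positive real forms. So for $x\in U\cap N_\R$ and $j\in\N$, the current
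\[
T_{x,j}(\eta)=(\partial_n^jG(\eta))(x)
\]
belongs to $\mathcal W^p$. Choose a constant $(q,q)$-form $\zeta'$ in the first $n-1$ variables with $\zeta\wedge\zeta'=\xi_1\wedge\dots\wedge\xi_{n-1}$. Then $G(f\zeta')=\partial_n^2f$. So $T_{x,j}$ is supported at $x$ and has order at least $j+2$. By Lemma \ref{lem:order0}, it is not the direct image of a current of order zero.

Now let $x\in U\cap N(\tau)$ with $\tau\neq\{0\}$. Choose the coordinates so that $\tau^\perp$ lies in the span of $y_1,\dots,y_{n-1}$. On a neighbourhood of $x$ where $\eta=\pi_\tau^*\eta_\tau$, the form $\zeta\wedge d'd''\eta$ does not involve $y_n$, so $G(\eta)=0$ there. Take distinct points $x_j\in U\cap N_\R$ converging to $x$. On each of the Fr\'echet spaces of \S\ref{sec:charts}, only finitely many $T_{x_j,j}$ are non-zero. Hence $T=\sum_jT_{x_j,j}$ is a current in $\mathcal W^p$. Its order at $x_j$ tends to infinity.

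On the other hand, a complex current $S$ has finite order near the compact set $\trop^{-1}(x)$. So the orders of $\trop_*S$ at the points $x_j$ are bounded, and $T\ne\trop_*S$.
\end{proof}

\begin{rem}
The lift in Theorem \ref{thmC}(ii) need not be weakly positive. For $n\ge4$ and $U=N_\R$, the currents defined by $\omega$ and by $-\omega$ both lie in $\mathcal W^2$. They cannot both be $\C$-weakly positive, since the $\C$-strongly positive forms span. This is why the complex linear functions in \eqref{eq:elementary} are needed in Theorem \ref{thmA}.
\end{rem}

\end{document}
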